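\documentclass{elsarticle}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\ou}{\overline{u}}
\newcommand{\ui}{u_{\infty}}
\newcommand{\vi}{v_{\infty}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A short proof of exponential equilibration for a volume-surface reaction-diffusion system with nonlinear boundary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a species which diffuses in a bounded domain and reacts reversibly, with arbitrary stoichiometric coefficients $\alpha,\beta\ge1$, with a second species living on the boundary. Fellner, Latos and Tang proved an entropy entropy-dissipation estimate for this system and deduced exponential convergence to equilibrium at a computable rate.

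We give a short proof of both results. Besides the standard functional inequalities, it uses one monotonicity argument and one truncation. It treats positive and vanishing surface diffusion at once, allows a disconnected boundary, and yields a closed formula for the rate.
\end{abstract}

\end{frontmatter}

\section{Introduction}

This paper concerns the large-time behaviour of a volume-concentration $u\ge0$ on a bounded domain $\Omega\subset\mathbb R^N$, $N\ge1$, and a surface-concentration $v\ge0$ on its boundary $\Gamma=\partial\Omega\in C^{2+\epsilon}$, which evolve according to
\begin{equation}\label{system}
\begin{cases}
u_t-\delta_u\Delta u=0, &x\in\Omega,\ t>0,\\
\delta_u\frac{\partial u}{\partial\nu}=-\alpha(u^\alpha-v^\beta), &x\in\Gamma,\ t>0,\\
v_t-\delta_v\Delta_\Gamma v=\beta(u^\alpha-v^\beta), &x\in\Gamma,\ t>0,\\
u(0)=u_0\ge0,\quad v(0)=v_0\ge0.
\end{cases}
\end{equation}
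The parameters satisfy $\delta_u>0$, $\delta_v\ge0$ and $\alpha,\beta\in[1,\infty)$, while $\nu$ is the outer unit normal and $\Delta_\Gamma$ the Laplace-Beltrami operator. The reaction rates are normalised to one, as in the convergence theorem of \cite{FLT}. The flow conserves the mass
\begin{equation}\label{mass}
M=\beta\int_\Omega u\,dx+\alpha\int_\Gamma v\,dS,
\end{equation}
which we take to be positive.

Fellner, Latos and Tang \cite{FLT} introduced \eqref{system} as a core model for the exchange of a protein between cytoplasm and cortex during asymmetric stem cell division. Their main result is \emph{explicit exponential convergence to equilibrium} \cite[Theorem 3.2]{FLT}. It is obtained by the \emph{entropy method}: the logarithmic entropy $E$ decreases along solutions at a rate $D$, and the work consists in proving the \emph{entropy entropy-dissipation estimate}
\begin{equation}\label{EED}
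D(u,v)\ge C_0\bigl(E(u,v)-E(\ui,\vi)\bigr)
\end{equation}
for states of mass $M$, where $(\ui,\vi)$ is the equilibrium \cite[Theorem 3.3]{FLT}. Our aim is a simpler proof of these two theorems.
\medskip

Explicit estimates of the type \eqref{EED} for reaction-diffusion systems go back to Desvillettes and Fellner \cite{DF06,DF08}. For $\delta_v>0$, the proof in \cite{FLT} splits $\Gamma$ according to the size of the fluctuations, applies Taylor expansions, parametrises the spatial averages around the equilibrium and distinguishes three regimes. For $\delta_v=0$, a further inequality with its own case analysis recovers the missing diffusion from the reaction. The first scheme was extended to reaction networks in \cite{FT,DFT}, and the second, known as the indirect diffusion effect, was developed in \cite{EMT}. The convexification method of \cite{MHM} is an alternative for species sharing one domain, but does not appear to carry over to volume-surface systems, see \cite[Section 1]{FT}.

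Short arguments are known in special cases. Linear exchange can be treated with a quadratic entropy \cite{FLT,EFPT}. Closest in purpose to the present paper is the note \cite{ACN} by Alfaro, Chainais-Hillairet and Nabet on the related field-road model, which combines a power entropy with an adapted Poincar\'e-Wirtinger inequality and a Beckner inequality. It requires $\alpha=\beta$ and positive surface diffusion, and its rate depends on the initial data.
\medskip

Our proof compares $(u,v)$ with the state $(\ou,w)$ to which diffusion alone would drive it. Thus $\ou$ is the mean of $u$, while $w$ is the mean of $v$ on each component of $\Gamma$ if $\delta_v>0$, and $w=v$ if $\delta_v=0$. There are two observations.
\begin{itemize}
\item[i)] Multiplying $w^\beta-\ou^\alpha$ by $w-\vi$ and using the conservation of mass shows that $\|\ou^\alpha-w^\beta\|_{L^2(\Gamma)}^2$ controls the relative entropy of $(\ou,w)$ (Lemma \ref{lem:mono}). Since $w$ need not be constant, there is no missing diffusion to recover.
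\item[ii)] Since $\ou$ and $w$ are bounded, the powers can be truncated without changing $\ou^\alpha-w^\beta$. Truncated powers are globally Lipschitz, so the triangle inequality controls this quantity by the dissipation (Lemma \ref{lem:trunc}).
\end{itemize}
These replace all the expansions, small parameters and case distinctions described above.

The remaining ingredients are not new. Splitting the entropy at the averages, and using logarithmic Sobolev inequalities and square roots, is standard since \cite{DF06,DF08}. For two constants, \cite{FLT} already exploits that the deviations from equilibrium have opposite signs and that $|s^\gamma-1|\ge|s-1|$ for $\gamma\ge1$. Observation i) is an integrated form of this idea, and observation ii) takes over the role of the splitting of $\Gamma$ in \cite{FLT}.
\medskip

If $\delta_v>0$, our rate depends on the initial data only through $M$. If $\delta_v=0$, it also depends on an upper bound for $v$, where \cite[Theorem 3.3]{FLT} requires upper bounds for both $u$ and $v$. This dependence is inherited by \cite[Theorem 3.2]{FLT}, although it is not listed in that statement. Proposition \ref{prop:B} shows that it cannot be removed in general.
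\medskip

Section \ref{sec:weak} recalls the notion of weak solution and states its basic properties, which are verified in the Appendix. Section \ref{sec:conv} contains the convergence theorem and the proof of \eqref{EED}.

\section{Global weak solutions}\label{sec:weak}

We write $\|\cdot\|_\Omega$ and $\|\cdot\|_\Gamma$ for the norms of $L^2(\Omega)$ and $L^2(\Gamma)$. If $N=1$, then $dS$ is the counting measure and tangential derivatives vanish.

\begin{definition}\label{def:weak}
A pair of non-negative functions $(u,v)$ is a weak solution of \eqref{system} if, for every $T>0$,
\begin{align*}
u&\in C([0,T];L^2(\Omega))\cap L^\infty((0,T)\times\Omega)\cap L^2(0,T;H^1(\Omega)),\\
v&\in C([0,T];L^2(\Gamma))\cap L^\infty((0,T)\times\Gamma),\qquad \delta_v v\in L^2(0,T;H^1(\Gamma)),
\end{align*}
the initial data are attained, and for all $\varphi\in H^1(\Omega)$ and $\psi\in H^1(\Gamma)$ the identities
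\begin{equation}\label{weak}
\begin{aligned}
\frac{d}{dt}\int_\Omega u\varphi\,dx+\delta_u\int_\Omega\nabla u\cdot\nabla\varphi\,dx&=-\alpha\int_\Gamma(u^\alpha-v^\beta)\varphi\,dS,\\
\frac{d}{dt}\int_\Gamma v\psi\,dS+\delta_v\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma\psi\,dS&=\beta\int_\Gamma(u^\alpha-v^\beta)\psi\,dS
\end{aligned}
\end{equation}
hold in the sense of distributions on $(0,T)$. Terms with the factor $\delta_v$ are omitted if $\delta_v=0$.
\end{definition}

The solution constructed in \cite[Theorem 2.2]{FLT} for bounded non-negative data has these properties. Our convergence proof applies to any weak solution and does not use that theorem.

The entropy is
\[
E(u,v)=\int_\Omega u(\log u-1)\,dx+\int_\Gamma v(\log v-1)\,dS,
\]
and its dissipation is $D=D_u+D_v+D_r$, where
\[
D_u=4\delta_u\|\nabla\sqrt u\|_\Omega^2,\qquad
D_v=4\delta_v\|\nabla_\Gamma\sqrt v\|_\Gamma^2,\qquad
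D_r=\int_\Gamma(u^\alpha-v^\beta)\log\frac{u^\alpha}{v^\beta}\,dS.
\]
We set $D=\infty$ if $\sqrt u\notin H^1(\Omega)$, or if $\delta_v>0$ and $\sqrt v\notin H^1(\Gamma)$. In $D_r$, the function $u$ is the square of the trace of $\sqrt u$. The integrand is $0$ where $u=v=0$, and $\infty$ where exactly one of them vanishes.

\begin{proposition}\label{prop:basic}
Every weak solution conserves the mass \eqref{mass} and satisfies, for all $t\ge0$,
\begin{gather}
\max\bigl\{\|u(t)\|_{L^\infty(\Omega)}^\alpha,\|v(t)\|_{L^\infty(\Gamma)}^\beta\bigr\}
\le\Lambda:=\max\bigl\{\|u_0\|_{L^\infty(\Omega)}^\alpha,\|v_0\|_{L^\infty(\Gamma)}^\beta\bigr\},\label{max}\\
E(u(t),v(t))+\int_0^tD(u(s),v(s))\,ds=E(u_0,v_0).\label{law}
\end{gather}
\end{proposition}

All three assertions follow from one family of test functions, see the Appendix.

\section{Convergence to equilibrium}\label{sec:conv}

The equilibrium is the pair of positive constants determined by
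\begin{equation}\label{equi}
\ui^\alpha=\vi^\beta,\qquad \beta|\Omega|\ui+\alpha|\Gamma|\vi=M.
\end{equation}
It exists and is unique because $s\mapsto\beta|\Omega|s+\alpha|\Gamma|s^{\alpha/\beta}$ is an increasing bijection of $(0,\infty)$. The following notation and classical inequalities are used throughout.

\begin{description}
\item[Averages] The connected components of $\Gamma$ are $\Gamma_1,\dots,\Gamma_J$. The mean of $f$ over $Y\in\{\Omega,\Gamma_1,\dots,\Gamma_J\}$ is $f_Y$, and $\ou=u_\Omega$.

\item[Entropy density] For $x\ge0$ and $y>0$ let $h(x|y)=x\log\frac xy-x+y$, and let $h(0|0)=0$. Then
\begin{equation}\label{elem}
(\sqrt x-\sqrt y)^2\le h(x|y)\le\frac{(x-y)^2}{y},
\qquad 4(\sqrt x-\sqrt y)^2\le(x-y)\log\frac xy.
\end{equation}
The bounds on $h$ follow from $\log s\le s-1$ with $s=\sqrt{y/x}$ and $s=x/y$. The last bound is the Cauchy-Schwarz inequality for $\int_y^xs^{-1/2}ds$.

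\item[Logarithmic Sobolev inequality] For each $Y$ as above there is a constant $L(Y)$ such that
\begin{equation}\label{LSI}
\int_Yh(f|f_Y)\le4L(Y)\int_Y|\nabla\sqrt f|^2\qquad\text{whenever } f\ge0,\ \sqrt f\in H^1(Y),
\end{equation}
with the tangential gradient if $Y=\Gamma_j$. This is a standard consequence of the Sobolev and Poincar\'e inequalities, see \cite[Chapters 5 and 6]{BGL}. We put $L(\Gamma)=\max_jL(\Gamma_j)$.

\item[Poincar\'e and trace inequalities] For $f\in H^1(\Omega)$,
\[
\|f-f_\Omega\|_\Omega^2\le P(\Omega)\|\nabla f\|_\Omega^2,\qquad
\|f-f_\Omega\|_\Gamma^2\le T(\Omega)\|\nabla f\|_\Omega^2.
\]
For $f=\sqrt u$ we have $|\Omega|^{1/2}|\sqrt{\ou}-f_\Omega|=\bigl|\|f\|_\Omega-\|f_\Omega\|_\Omega\bigr|\le\|f-f_\Omega\|_\Omega$, and hence
\begin{equation}\label{trace}
\|\sqrt u-\sqrt{\ou}\|_\Gamma^2\le C_T\|\nabla\sqrt u\|_\Omega^2,\qquad
C_T:=\Bigl(\sqrt{T(\Omega)}+\sqrt{P(\Omega)|\Gamma|/|\Omega|}\Bigr)^2.
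\end{equation}
\end{description}

For a state of mass $M$, the relations \eqref{equi} give $\log\ui\int_\Omega(u-\ui)\,dx+\log\vi\int_\Gamma(v-\vi)\,dS=0$. Its relative entropy is therefore
\[
H(u,v):=E(u,v)-E(\ui,\vi)=\int_\Omega h(u|\ui)\,dx+\int_\Gamma h(v|\vi)\,dS.
\]

We begin with a Csisz\'ar-Kullback-Pinsker inequality. The classical argument through the Hellinger distance suffices, and it improves the constant $\min\{\alpha,\beta\}/(8M)$ of \cite{FLT} by a factor of two.

\begin{lemma}\label{lem:CKP}
All measurable $u,v\ge0$ with mass $M$ satisfy
\[
H(u,v)\ge C_{\mathrm{CKP}}\bigl(\|u-\ui\|_{L^1(\Omega)}^2+\|v-\vi\|_{L^1(\Gamma)}^2\bigr),
\qquad C_{\mathrm{CKP}}=\frac{\min\{\alpha,\beta\}}{4M}.
\]
\end{lemma}
\begin{proof}
The integrals of $u$ and $\ui$ over $\Omega$ are at most $M/\beta$. By the Cauchy-Schwarz inequality and \eqref{elem},
\[
\|u-\ui\|_{L^1(\Omega)}^2\le\|\sqrt u+\sqrt{\ui}\|_\Omega^2\,\|\sqrt u-\sqrt{\ui}\|_\Omega^2\le\frac{4M}{\beta}\int_\Omega h(u|\ui)\,dx.
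\]
The same holds for $v$ on $\Gamma$, with $\alpha$ in place of $\beta$.\qed
\end{proof}

The main result follows from this lemma and from Theorem \ref{thm:EED} below.

\begin{theorem}[Explicit Exponential Convergence to Equilibrium]\label{thm:conv}\hfill\\
Let $\Omega\subset\mathbb R^N$ be a bounded domain with $C^{2+\epsilon}$ boundary, and let $\delta_u>0$, $\delta_v\ge0$ and $\alpha,\beta\ge1$. Let $(u,v)$ be a weak solution of \eqref{system} with non-negative data $(u_0,v_0)\in L^\infty(\Omega)\times L^\infty(\Gamma)$ of mass $M>0$. Then, for all $t\ge0$,
\begin{equation}\label{decay}
\|u(t)-\ui\|_{L^1(\Omega)}^2+\|v(t)-\vi\|_{L^1(\Gamma)}^2\le C_{\mathrm{CKP}}^{-1}\,e^{-C_0t}\bigl(E(u_0,v_0)-E(\ui,\vi)\bigr).
\end{equation}
The rate $C_0>0$ is given by \eqref{C0}, with $B=\Lambda^{1/\beta}$ if $\delta_v=0$.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:basic}, Theorem \ref{thm:EED} applies at every time with the same constant, and $t\mapsto H(u(t),v(t))$ is absolutely continuous with $\frac{d}{dt}H=-D\le-C_0H$ almost everywhere. Hence $H(u(t),v(t))\le e^{-C_0t}H(u_0,v_0)$, and Lemma \ref{lem:CKP} gives \eqref{decay}.\qed
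\end{proof}

\begin{theorem}[Entropy Entropy-Dissipation Estimate]\label{thm:EED}\hfill\\
Let $u:\Omega\to[0,\infty)$ and $v:\Gamma\to[0,\infty)$ be measurable with mass $M>0$. If $\delta_v>0$, put $\ell=L(\Gamma)/\delta_v$ and $B=M/(\alpha\min_j|\Gamma_j|)$. If $\delta_v=0$, put $\ell=0$ and assume that $v\le B$ for some constant $B$. Then
\[
D(u,v)\ge C_0\bigl(E(u,v)-E(\ui,\vi)\bigr),
\]
where
\begin{equation}\label{C0}
\frac1{C_0}=\max\Bigl\{\frac{L(\Omega)}{\delta_u},\ell\Bigr\}
+\frac{\alpha K^2}{\vi^{2\beta-1}}\Bigl(1+\frac{\alpha^2C_T}{\delta_u}+4\beta^2\ell\Bigr),
\qquad K=\max\Bigl\{1,\Bigl(\frac{M}{\beta|\Omega|}\Bigr)^{\alpha},B^\beta\Bigr\}.
\end{equation}
\end{theorem}

\subsection{The non-degenerate and the degenerate case together: $\delta_v\ge0$}

The first lemma treats states whose volume-concentration is constant.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let a constant $c\ge0$ and a bounded measurable function $w\ge0$ on $\Gamma$ satisfy $\beta|\Omega|c+\alpha\int_\Gamma w\,dS=M$. Then
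\begin{equation}\label{mono}
H(c,w)\le\frac{|\Omega|(c-\ui)^2}{\ui}+\frac{\|w-\vi\|_\Gamma^2}{\vi}\le\frac{\alpha}{\vi^{2\beta-1}}\,\|c^\alpha-w^\beta\|_\Gamma^2.
\end{equation}
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{elem}. Put $a=c/\ui$ and $b=w/\vi$. Since $\alpha,\beta\ge1$, the middle term of \eqref{mono} is at most
\[
Q:=\beta|\Omega|\ui(a-1)^2+\alpha\vi\|b-1\|_\Gamma^2.
\]
The mass constraint reads $\beta|\Omega|\ui(a-1)=-\alpha\vi\int_\Gamma(b-1)\,dS$. As $(s-1)^2\le(s-1)(s^\gamma-1)$ for $s\ge0$ and $\gamma\ge1$, we obtain
\begin{align*}
Q&\le\beta|\Omega|\ui(a-1)(a^\alpha-1)+\alpha\vi\int_\Gamma(b-1)(b^\beta-1)\,dS\\
&=\alpha\vi\int_\Gamma(b-1)(b^\beta-a^\alpha)\,dS\ \le\ \sqrt{\alpha\vi Q}\;\|b^\beta-a^\alpha\|_\Gamma.
\end{align*}
Thus $Q\le\alpha\vi\|b^\beta-a^\alpha\|_\Gamma^2$, and $b^\beta-a^\alpha=\vi^{-\beta}(w^\beta-c^\alpha)$ by \eqref{equi}.\qed
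\end{proof}

The second lemma is an inequality between numbers. It requires no bound on $x$ and $y$.

\begin{lemma}[Truncation]\label{lem:trunc}
Let $K\ge1$ and let $p,q\ge0$ satisfy $p^\alpha,q^\beta\le K$. Then, for all $x,y\ge0$,
\[
|p^\alpha-q^\beta|\le2K\Bigl(\alpha|\sqrt x-\sqrt p|+|x^{\alpha/2}-y^{\beta/2}|+\beta|\sqrt y-\sqrt q|\Bigr).
\]
\end{lemma}
\begin{proof}
For $\gamma\ge1$, the function $\tau_\gamma(s)=\min\{s^{2\gamma},K\}$ is Lipschitz on $[0,\infty)$ with constant $2\gamma K^{1-1/(2\gamma)}\le2\gamma K$. Apply this to each bracket in the telescoping sum
\[
p^\alpha-q^\beta=\bigl[\tau_\alpha(\sqrt p)-\tau_\alpha(\sqrt x)\bigr]+\bigl[\tau_1(x^{\alpha/2})-\tau_1(y^{\beta/2})\bigr]+\bigl[\tau_\beta(\sqrt y)-\tau_\beta(\sqrt q)\bigr]
\]
to obtain the claim.\qed
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:EED}.}
We may assume that $D<\infty$. Let $w=v_{\Gamma_j}$ on each $\Gamma_j$ if $\delta_v>0$, and let $w=v$ if $\delta_v=0$. Then $(\ou,w)$ has mass $M$, we have $\ou^\alpha\le K$ and $w^\beta\le B^\beta\le K$, and
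\begin{equation}\label{split}
H(u,v)=\int_\Omega h(u|\ou)\,dx+\int_\Gamma h(v|w)\,dS+H(\ou,w).
\end{equation}
Indeed, on each set $Y$ on which a function $f\not\equiv0$ has been replaced by its mean, and for each constant $c>0$, the difference $h(f|c)-h(f|f_Y)-h(f_Y|c)=(f-f_Y)\log(f_Y/c)$ has integral zero.

The first two terms in \eqref{split} satisfy
\begin{equation}\label{diff}
\int_\Omega h(u|\ou)\,dx\le\frac{L(\Omega)}{\delta_u}D_u,\qquad\int_\Gamma h(v|w)\,dS\le\ell D_v,
\end{equation}
by \eqref{LSI}; the second inequality reads $0\le0$ if $\delta_v=0$. For the third term, we note that \eqref{trace}, \eqref{elem} and \eqref{diff} give
\[
4\|\sqrt u-\sqrt{\ou}\|_\Gamma^2\le\frac{C_T}{\delta_u}D_u,\qquad
4\|u^{\alpha/2}-v^{\beta/2}\|_\Gamma^2\le D_r,\qquad
\|\sqrt v-\sqrt w\|_\Gamma^2\le\ell D_v.
\]
We apply Lemma \ref{lem:trunc} pointwise on $\Gamma$ with $(x,y,p,q)=(u,v,\ou,w)$, take $L^2(\Gamma)$-norms and use the Cauchy-Schwarz inequality in $\mathbb R^3$:
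\begin{equation}\label{react}
\|\ou^\alpha-w^\beta\|_\Gamma^2
\le K^2\Bigl(\alpha\sqrt{C_TD_u/\delta_u}+\sqrt{D_r}+2\beta\sqrt{\ell D_v}\Bigr)^2
\le K^2\Bigl(1+\frac{\alpha^2C_T}{\delta_u}+4\beta^2\ell\Bigr)D.
\end{equation}
By Lemma \ref{lem:mono}, $H(\ou,w)\le\alpha\vi^{1-2\beta}\|\ou^\alpha-w^\beta\|_\Gamma^2$. Inserting this, \eqref{diff} and \eqref{react} into \eqref{split} yields $H(u,v)\le D/C_0$.\qed

\begin{remark}
For $\delta_v>0$, the logarithmic Sobolev constants also enter the rate of \cite{FLT}, through Lemma 3.4 there. For $\delta_v=0$, that paper uses a bound $u\le A$ instead. Under this extra assumption, $L(\Omega)$ may be replaced by $AP(\Omega)/\ui$ in \eqref{C0}. Indeed, by \eqref{elem}, $H(u,v)$ is at most $\|u-\ou\|_\Omega^2/\ui$ plus the middle term of \eqref{mono} with $(c,w)=(\ou,v)$, and $\|u-\ou\|_\Omega^2\le P(\Omega)\|\nabla u\|_\Omega^2\le AP(\Omega)D_u/\delta_u$.
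\end{remark}

\begin{remark}
For a reaction term $k_uu^\alpha-k_vv^\beta$ with constants $k_u,k_v>0$, the equilibrium satisfies $k_u\ui^\alpha=k_v\vi^\beta=:\rho$, and the reaction term equals $\rho\bigl((u/\ui)^\alpha-(v/\vi)^\beta\bigr)$. One then takes $\int_\Omega h(u|\ui)\,dx+\int_\Gamma h(v|\vi)\,dS$ as the entropy and applies Lemma \ref{lem:trunc} to the concentrations divided by their equilibrium values. Only the constants change.
\end{remark}

\subsection{The $L^\infty$-bound in the degenerate case: $\delta_v=0$}

The proof of the main result is complete. We add a complement which explains the presence of $B$ in it. The possibility of an obstruction for $\alpha\gg\beta$ was pointed out in \cite[Section 3.2]{FLT}.

\begin{proposition}\label{prop:B}
Let $\delta_v=0$, $N\ge3$, $\alpha/\beta>(N-1)/(N-2)$ and $M>0$. Then there is no $C_0>0$ for which \eqref{decay} holds for all weak solutions of mass $M$.
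\end{proposition}
\begin{proof}
By assumption, $\sigma:=N-2-(N-1)\beta/\alpha>0$. Fix $x_0\in\Gamma$, let $r>0$ be small, and let $C$ denote constants independent of $r$. Take $u_0=0$ and a Lipschitz function $0\le v_0\le Cr^{1-N}$ supported in $\{|x-x_0|\le r\}$ with $\alpha\int_\Gamma v_0\,dS=M$. A weak solution with these data exists by \cite[Theorem 2.2]{FLT}. Proposition \ref{prop:basic} gives
\[
u\le Cr^{-(N-1)\beta/\alpha},\qquad\int_0^\infty D\,dt\le H(u_0,v_0)\le C|\log r|.
\]
Choose a smooth $0\le\chi\le1$ with $\chi=1$ for $|x-x_0|\le r$, $\chi=0$ for $|x-x_0|\ge2r$ and $|\nabla\chi|\le C/r$. By \eqref{weak}, the local mass $m(t)=\beta\int_\Omega u\chi\,dx+\alpha\int_\Gamma v\chi\,dS$ satisfies $m(0)=M$ and
\[
|m'|=2\beta\delta_u\Bigl|\int_\Omega\sqrt u\,\nabla\sqrt u\cdot\nabla\chi\,dx\Bigr|\le C\sqrt{r^\sigma D}.
\]
Hence $|m(t)-M|\le C(t\,r^\sigma|\log r|)^{1/2}$, so that $m(t_r)\to M$ as $r\to0$ for $t_r=r^{-\sigma/2}$. But \eqref{decay} with $C_0$ independent of $r$ would give $m(t_r)\le Cr^{N-1}+C(e^{-C_0t_r}|\log r|)^{1/2}\to0$.\qed
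\end{proof}

\section{Appendix}

We prove Proposition \ref{prop:basic} by testing the two equations with the same function of $u^\alpha$ and $v^\beta$, respectively. Test functions of this kind were used by Disser \cite{Disser} to obtain $L^\infty$-bounds.

We need the usual chain rule, which follows by mollification in time. If $z\in L^2(0,T;H^1)$, $z_t\in L^2(0,T;(H^1)')$ and $\Phi\in C^2(\mathbb R)$ has bounded second derivative, then
\[
\int\Phi(z(t))-\int\Phi(z(0))=\int_0^t\langle z_t,\Phi'(z)\rangle\,ds .
\]
The same is true with $L^2$ in place of $H^1$.

For a weak solution, $u^\alpha-v^\beta$ is bounded on $(0,T)\times\Gamma$. By \eqref{weak}, the chain rule therefore applies to $u$ and $v$, in its $L^2$-version for $v$ if $\delta_v=0$. As $u$ and $v$ are bounded and non-negative, any $\Phi\in C^2([0,\infty))$ is admissible. Given $\phi\in C^1([0,\infty))$, we take $\Phi_\gamma(s)=\frac1\gamma\int_0^s\phi(r^\gamma)\,dr$ with $\gamma=\alpha$ for $u$ and $\gamma=\beta$ for $v$, and find
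\begin{equation}\label{master}
\Bigl[\int_\Omega\Phi_\alpha(u)\,dx+\int_\Gamma\Phi_\beta(v)\,dS\Bigr]_0^t+\int_0^tD_\phi\,ds=0,
\end{equation}
where
\begin{align*}
D_\phi={}&\delta_u\int_\Omega\phi'(u^\alpha)u^{\alpha-1}|\nabla u|^2dx+\delta_v\int_\Gamma\phi'(v^\beta)v^{\beta-1}|\nabla_\Gamma v|^2dS\\
&+\int_\Gamma(u^\alpha-v^\beta)\bigl(\phi(u^\alpha)-\phi(v^\beta)\bigr)\,dS.
\end{align*}
If $\phi$ is non-decreasing, all three integrands are non-negative.

The constant $\phi=\alpha\beta$ gives the conservation of mass.

For $\phi(s)=(s-\Lambda)_+^2$, the expression in square brackets in \eqref{master} is non-negative, non-increasing in time and initially zero. It thus vanishes for all times, which is \eqref{max}.

Finally, take $\phi(s)=\log(s+\varepsilon)$ and let $\varepsilon\downarrow0$. Then $\Phi_\gamma(s)\to s(\log s-1)$ uniformly on bounded intervals. The gradient of an $H^1$-function vanishes almost everywhere on its zero set, so the integrands of $D_\phi$ increase almost everywhere to
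\[
\frac{|\nabla u|^2}{u}\mathbf 1_{\{u>0\}},\qquad\frac{|\nabla_\Gamma v|^2}{v}\mathbf 1_{\{v>0\}},\qquad(u^\alpha-v^\beta)\log\frac{u^\alpha}{v^\beta}.
\]
We pass to the limit in \eqref{master} by monotone convergence. In particular, the first of these functions is integrable for almost every time. At such times $\sqrt{u+\varepsilon}\to\sqrt u$ in $H^1(\Omega)$ by dominated convergence. Hence its integral equals $4\|\nabla\sqrt u\|_\Omega^2$, and the trace of $u$ is the square of the trace of $\sqrt u$. The gradient term for $v$ is identified in the same way if $\delta_v>0$. The limit of \eqref{master} is therefore \eqref{law}.\qed

\end{document}
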